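# No Practical Quantum Broadcasting Beyond Splitting and Measuring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Liu, and Liu showed that the unique covariant, symmetric, and classically consistent 1-to-2 broadcasting map consumes more copies than direct distribution. We drop these three conditions and determine, up to universal constants, the sample complexity of the best broadcasting protocol of any kind, including virtual, approximate, and collective protocols. Suppose that $N$ receivers each estimate a private observable of a $d$-dimensional state of rank at most $r$, with error $\epsilon$ and failure probability $\delta$. With $s=\epsilon^{-2}\ln(1/\delta)$, the optimal number of copies is
$$\Theta\Big(\min\big\{Ns,\;\; s+\sqrt{rds},\;\; s+(ds)^{2/3}\big\}\Big).$$
We also solve the case of unequal demands. Up to a constant factor, it is always optimal to hand copies to the most demanding receivers, measure the rest, and announce the outcome. For unbiased protocols in large dimension, we show that direct distribution is optimal including the leading constant.

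---

**Introduction**—An unknown quantum state can be neither cloned [1] nor broadcast [2]. Receivers who want only expectation values ask for less than a copy, and virtual operations can reproduce their statistics at the price of extra samples [3,4]. Xiao, Liu, and Liu [5] compared this price with that of the naïve protocol, which gives each receiver its own copies. They proved that no linear 1-to-2 map is at once sample efficient (SE), unitarily covariant, permutation invariant, and classically consistent. Larger numbers of receivers were examined numerically.

The conclusion depends on these conditions. Extending the two-receiver formula of Yao *et al.* [4], Wang and Xiao [6] found the optimal overhead $2dN/(N+d-1)-1$ of exact 1-to-$N$ virtual broadcasting. It satisfies SE for six qubit receivers, and in general once $N$ is of order $d^2$. Approximate versions are studied in [6,7]. In all these results the map acts on one copy at a time, and its cost is read off from Hoeffding's inequality. They do not bound what a sender can achieve by processing all her copies jointly. How many copies does broadcasting actually require?

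An answer is known when the sender must measure everything, which is the problem of classical shadows [8]. Protocols with joint measurements appear in [9–11], and Svetlichnyy [12] proved a lower bound that matches them at constant confidence. That bound does not apply to receivers who hold quantum systems. The naïve protocol, whose cost does not depend on $d$, already violates it.

In this work we answer the question for every number of receivers, dimension, and rank. The main new tool is a bound on the total quantum Fisher information that one channel can deliver to $N$ parties. It yields a no-practical-broadcasting theorem with no structural assumptions, and it locates the number of receivers at which large savings begin. All proofs are given in the text or the appendices.

**Practical Broadcasting**—Alice holds $n$ copies of an unknown state $\rho$ on $\mathbb C^d$, where $d\ge2$ and $\operatorname{rank}\rho\le r\le d$. She applies a channel $\Lambda$ with outputs $B_1,\dots,B_N$ of arbitrary finite dimension. Its marginals are denoted by $\Lambda_i$. Receiver $i$ then chooses an observable $O$ with $\|O\|\le1$ and measures $B_i$, in a way that depends measurably on $O$, to obtain an estimate $\hat o$. The protocol *succeeds* if
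$$\Pr\big[\,|\hat o-\operatorname{Tr}O\rho|>\epsilon_i\,\big]\le\delta_i\qquad\text{for all } i,\ O,\ \rho. \tag{1}$$
Like the maps in [5], $\Lambda$ does not depend on the observables. Let $n^*$ be the least $n$ for which some protocol succeeds.

This model contains virtual broadcasting. To run $a\mathcal E_1-b\mathcal E_2$, Alice samples one of the two channels and includes its sign in every $B_i$. The success flag of a probabilistic protocol is passed on in the same way. Estimates may be biased, and no symmetry is imposed.

Throughout, $c$ and $C$ are positive universal constants that may change from line to line. We assume $\delta_i\le1/3$ and $\epsilon_i\le\epsilon_0$, where $\epsilon_0\le10^{-3}$ is a small universal constant. The *demand* of receiver $i$ is
$$s_i:=\epsilon_i^{-2}\ln(1/\delta_i),\qquad s_1\ge\dots\ge s_N,\qquad s_{N+1}:=0 .$$
By Hoeffding's inequality, the naïve protocol succeeds with $C\sum_is_i$ copies.

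Every successful protocol has
$$n\ge c\,s_1. \tag{2}$$
Indeed, take two pure qubit states with $\langle Z\rangle=\pm2\epsilon_1$ and squared overlap $1-4\epsilon_1^2$. The first receiver distinguishes them with error at most $\delta_1$. The Helstrom bound then gives $(1-4\epsilon_1^2)^n\le4\delta_1(1-\delta_1)$, which implies (2).

**Information Budget**—Let $\omega$ be a state with nonzero eigenvalues $\omega_j$, and let $\Delta$ be a Hermitian operator on its support. The Kubo–Mori Fisher information [13] is
$$F_\omega(\Delta):=\sum_{j,k}|\Delta_{jk}|^2\,\frac{\ln\omega_j-\ln\omega_k}{\omega_j-\omega_k},$$
where the fraction means $1/\omega_j$ if $\omega_j=\omega_k$.

Schur–Weyl duality gives $(\mathbb C^d)^{\otimes m}=\bigoplus_\lambda V_\lambda\otimes P_\lambda$, where $V_\lambda$ and $P_\lambda$ are irreducible representations of $GL(d)$ and $\mathfrak S_m$. Let $\Pi_\lambda$ project onto the $\lambda$ summand. Write $\ell(\lambda)$ for the number of rows of $\lambda$, and set
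$$w(\lambda):=\max\{\lambda_1,\ell(\lambda)\}.$$
Let $J(X):=\sum_{j=1}^mX^{(j)}$, with $X^{(j)}$ acting on copy $j$. Fix a Hilbert–Schmidt orthonormal basis $X_1,\dots,X_{d^2}$ of Hermitian matrices.

**Theorem 1 (Fisher Information Budget).** *Let $T$ be a state supported on $\Pi_\lambda$, and let $\Lambda$ be any channel from $m$ copies to $N$ receivers. Put $\omega_i=\Lambda_i(T)$ and $D_i(X)=\Lambda_i\big(T^{1/2}J(X)T^{1/2}\big)$. Then*
$$\sum_{i=1}^N\sum_{a=1}^{d^2}F_{\omega_i}\big(D_i(X_a)\big)\le2m\big(d+3N\,w(\lambda)\big). \tag{3}$$

The proof is in Appendix B. The receivers must divide the term of order $md$ among themselves, and only the term of order $m\,w(\lambda)$ is available to each of them. For $m\le d^2$ copies of the maximally mixed state, $w(\lambda)$ is typically of order $\sqrt m$.

Equation (3) is a version for quantum receivers of the Gill–Massar trade-off [14]. Related Fisher information methods for joint measurements are used for tomography in [15]. Qualitative limits on broadcasting Fisher information were studied in [16].

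**Sample Complexity**—The first lemma converts the information budget into a constraint on the demands.

**Lemma 1.** *There are universal constants $c_0,C_0>0$ with the following property. If $s_1\le c_0rd$ and a protocol succeeds with $n$ copies, then for every $k\le N$,*
$$\sum_{i\le k}s_i\le C_0\,(n+kb),\qquad b:=\frac{n^2}{rd}+\frac{n^{3/2}}{d}. \tag{4}$$

The proof is in Appendix C. As in [12], we build the state and the observable from correlated Gaussian matrices. We then bound mutual information by Fisher information, following the classical idea in [17].

The second lemma gives the cost of measuring and announcing. Define
$$S(s):=s+\min\big\{\sqrt{rds},\,(ds)^{2/3}\big\}.$$

**Lemma 2.** *One measurement on at most $C\,S(s)$ copies, with its outcome announced, serves any number of receivers whose demands are at most $s$.*

At constant confidence this is known [10,11]. For small $\delta$, the first branch of the minimum is also known, while the second is stated as a conjecture in [12]. We need both, so Appendix D proves the lemma using a variant of the measurement in [11].

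**Theorem 2 (Optimal Broadcasting).** *For all $N$, $d$, $r$, and all demands,*
$$n^*=\Theta\Big(\min_{0\le k\le N}\Big\{\sum_{i\le k}s_i+S(s_{k+1})\Big\}\Big), \tag{5}$$
*with universal constants.*

*Proof.* For the upper bound, give copies to the first $k$ receivers and serve the others by Lemma 2.

For the lower bound, take a successful protocol with $n$ copies. If $s_1>c_0rd$, then $S(s_1)\le Cs_1\le Cn$ by (2), and we choose $k=0$.

Otherwise, let $k$ be the number of receivers with $s_i>2C_0b$. Then $C_0kb\le\frac12\sum_{i\le k}s_i$, so (4) gives $\sum_{i\le k}s_i\le2C_0n$. Since $s_{k+1}\le2C_0b$, at least one of
$$rd\,s_{k+1}\le4C_0n^2,\qquad d\,s_{k+1}\le4C_0n^{3/2}$$
holds. Together with (2), this gives $S(s_{k+1})\le Cn$. ∎

Equal demands give the formula in the abstract. To read (5) as a no-go statement, define
$$N_c(s):=\frac{S(s)}{s}=1+\min\Big\{\sqrt{rd/s},\;(d^2/s)^{1/3}\Big\}.$$
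This function decreases with $s$. Hence $N\le N_c(s_1)$ implies $S(s_{k+1})\ge\sum_{i>k}s_i$ for every $k$, and we obtain the following.

**Corollary (No Practical Broadcasting Below Threshold).** *If $N\le N_c(s_1)$, every successful protocol uses at least $c\sum_is_i$ copies. For equal demands $s$ and any $N$, the best saving over the naïve protocol is a factor $\Theta(\max\{1,N/N_c(s)\})$.*

For a system of $q$ qubits at fixed accuracy, the threshold is of order $2^{2q/3}$ receivers. For pure states it is of order $2^{q/2}$.

Theorem 2 leaves room for constant-factor savings. Exact virtual broadcasting produces unbiased estimates, and for these even such savings vanish in large dimension.

**Theorem 3 (Sharp Bound for Unbiased Broadcasting).** *Suppose that in an $n$-copy protocol, receiver $i$ has an unbiased estimate of $\operatorname{Tr}O\rho$ with variance at most $v_i$, for every $\|O\|\le1$ and every state $\rho$ on $\mathbb C^d$. Then*
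$$\sum_{i=1}^N\frac1{v_i}\le n\Big(1+\frac{CN\sqrt n}{d}\Big). \tag{6}$$

The proof is in Appendix E. The naïve protocol has $\sum_i1/v_i=n$, so it is optimal up to a factor $1+o(1)$ when $N\sqrt n=o(d)$. For $n\le d^2$ the correction term has the right order, since the unbiased estimators of [10,11] have variance $O(d/n^{3/2})$ and can be announced to everyone.

**Discussions**—The sample complexity of broadcasting is governed by two elementary strategies, splitting the copies and measuring them. Cloning, virtual operations, and entanglement between receivers improve on a combination of the two by at most a constant factor. The obstruction found in [5] therefore survives, up to constants, without its three structural conditions and up to $N_c$ receivers. Beyond $N_c$ the saving grows linearly in $N$. This threshold is at most of order $d^{2/3}$, compared with order $d^2$ for exact single-copy virtual broadcasting [6].

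The original theorem of [5] also holds for every $N\ge2$ and $d\ge2$ in its own cost model. There the canonical map $\mathcal B_N$ costs $u_N^2\max_in_i$ copies, against $\sum_in_i$ for the naïve protocol. Here $u_N$ is the least $a+b$ over decompositions $\mathcal B_N=a\mathcal E_1-b\mathcal E_2$ into channels. One has $\mathcal B_N(\mathbb 1/d)=V/d$, where $V$ is the average of the $N$-cycles. The characters of $(N)$ and $(N-1,1)$ equal $\pm1$ on an $N$-cycle. By Pieri's rule,
$$u_N\ge\frac{\|V\|_1}{d}\ge\frac{\dim V_{(N)}+\dim V_{(N-1,1)}}{d}=\binom{N+d-2}{N-1}\ge N,$$
so SE fails.

We have not optimized the constants in (5). It remains open whether the sharp constant in Theorem 3 persists for biased estimates, with mean squared error in place of variance.

---

**Appendix A: Preliminaries**—We use standard representation theory [18], and the standard concentration inequalities and Gaussian matrix norm bounds in [19].

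*Two operator bounds.* Write $J_{xy}=J(|x\rangle\langle y|)$ and $w=w(\lambda)$. Let $\psi_1,\dots,\psi_d$ lie in the range of $\Pi_\lambda$, tensored with any auxiliary space. Then
$$\Big|\sum_{y,y'}\langle\psi_{y'}|J_{yy'}|\psi_y\rangle\Big|\le w\sum_y\|\psi_y\|^2, \tag{A1}$$
$$\sum_{y,y'}\langle\psi_y|J_{yy'}|\psi_{y'}\rangle\le(d-1+w)\sum_y\|\psi_y\|^2. \tag{A2}$$
To see this, recall that the Casimir operator $\sum J_{xy}J_{yx}$ acts on $V_\lambda$ as $\mathcal C(\lambda)=\sum_i\lambda_i(\lambda_i+d+1-2i)$. On $\mathbb C^d\otimes V_\lambda$, the operator $\sum|y'\rangle\langle y|\otimes J_{yy'}$ therefore has eigenvalues
$$\tfrac12\big[\mathcal C(\lambda+e_i)-\mathcal C(\lambda)-d\big]=\lambda_i+1-i,$$
where $i$ is a row to which a box can be added. These lie in $[-\ell(\lambda),\lambda_1]$. Similarly, on $(\mathbb C^d)^*\otimes V_\lambda$, the operator $\sum|y\rangle\langle y'|\otimes J_{yy'}$ has eigenvalues of the form $\frac12[\mathcal C(\lambda)+d-\mathcal C(\lambda-e_i)]=\lambda_i+d-i$.

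*The size of $\lambda$.* Measuring $\{\Pi_\lambda\}$ on $\rho^{\otimes m}$ yields the Robinson–Schensted–Knuth shape of a word of $m$ independent letters, drawn from the spectrum of $\rho$ [20]. By Greene's theorem [21], $\lambda_1+\dots+\lambda_h$ is the largest size of a union of $h$ weakly increasing subsequences. Also, $\ell(\lambda)$ is the length of the longest strictly decreasing subsequence.

A given set of $h$ letters is strictly decreasing with probability at most $1/h!$. It is weakly increasing with probability
$$\frac1{h!}\sum_{\pi\in\mathfrak S_h}\ \prod_{\text{cycles }\gamma\text{ of }\pi}\operatorname{Tr}\rho^{|\gamma|}\le\frac1{h!}\prod_{j<h}(1+j\|\rho\|).$$
A union bound gives
$$\Pr[\ell(\lambda)\ge h]\le\Big(\frac{e^2m}{h^2}\Big)^h,\qquad\Pr[\lambda_1\ge h]\le\Big(\frac{e^2m(1+h\|\rho\|)}{h^2}\Big)^h. \tag{A3}$$
Both bounds are at most $2^{-h}$ once $h\ge30(\sqrt m+m\|\rho\|)$. Therefore
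$$\mathbb E\,w(\lambda)\le C\big(\sqrt m+m\|\rho\|\big). \tag{A4}$$

*A Gaussian identity.* Let $G$ be a $d\times h$ matrix of independent standard complex Gaussians, with $h\le d$. The operator $Z_m:=\mathbb E(GG^\dagger)^{\otimes m}$ commutes with both group actions, so $Z_m=\sum_\lambda z_\lambda\Pi_\lambda$. Since $GG^\dagger$ has rank $h$, we have $z_\lambda>0$ exactly when $\ell(\lambda)\le h$.

For $A>0$, put $W=A^{1/2}GG^\dagger A^{1/2}$. For Hermitian $B<A^{-1}$,
$$\mathbb E\big[e^{\operatorname{Tr}BW}W^{\otimes m}\big]=\det(\mathbb 1-AB)^{-h}\,Z_m\big[(A^{-1}-B)^{-1}\big]^{\otimes m}. \tag{A5}$$
This holds because the exponential weight changes the covariance of each column of $A^{1/2}G$ from $A$ to $(A^{-1}-B)^{-1}$.

**Appendix B: Proof of Theorem 1**—For $t>0$ and any operator $\Delta$ on the support of $\omega$, define
$$Q_{t,\omega}(\Delta):=\sum_{j,k}\frac{|\Delta_{jk}|^2}{\omega_j+t\omega_k}=\max_K\big\{2\operatorname{Re}\operatorname{Tr}K\Delta-\operatorname{Tr}\omega K^\dagger K-t\operatorname{Tr}\omega KK^\dagger\big\}.$$
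The maximizer is $K_{kj}=\overline{\Delta_{jk}}/(\omega_j+t\omega_k)$. It satisfies
$$Q_{t,\omega}(\Delta)=\operatorname{Tr}K\Delta=\operatorname{Tr}\omega K^\dagger K+t\operatorname{Tr}\omega KK^\dagger. \tag{B1}$$
The identity
$$\frac{\ln x-\ln y}{x-y}=\int_0^1\Big(\frac1{x+ty}+\frac1{y+tx}\Big)\frac{dt}{1+t}$$
shows that, for Hermitian $\Delta$,
$$F_\omega(\Delta)=2\int_0^1Q_{t,\omega}(\Delta)\,\frac{dt}{1+t}. \tag{B2}$$
By the variational formula, $Q_t$ is jointly convex in $(\omega,\Delta)$. By (B2), so is $F$.

Let $z_t:=\sum_{i,a}Q_{t,\omega_i}(D_i(X_a))$. This is the trace of a Hermitian form, so we may replace the $X_a$ by the matrix units $|y\rangle\langle x|$. Let $K_{i,xy}$, acting on $B_i$, be the maximizer for $D_i(|y\rangle\langle x|)$. Put $K_{xy}=\sum_iK_{i,xy}$.

Take the canonical purification of $T$, with a reference system $R$ of $m$ qudits, and apply a Stinespring isometry of $\Lambda$. Call the resulting vector $\Psi$. From now on $J_{xy}$ acts on $R$. Since $\Pi_\lambda$ is real, $\Psi$ lies in its range on $R$. For any $K$ on $B_i$,
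$$\operatorname{Tr}\big[K\,D_i(|y\rangle\langle x|)\big]=\langle\Psi|J_{xy}\otimes K|\Psi\rangle .$$
Set $\nu=\sum_{i,x,y}\|K_{i,xy}\Psi\|^2$ and $\tilde\nu=\sum_{i,x,y}\|K_{i,xy}^\dagger\Psi\|^2$. By (B1),
$$z_t=\nu+t\tilde\nu=\sum_{j=1}^m\langle\Psi|K^{(j)}|\Psi\rangle,\qquad K^{(j)}:=\sum_{x,y}|x\rangle\langle y|_{R_j}\otimes K_{xy}.$$
Cauchy–Schwarz gives $z_t^2\le m\Gamma$, where
$$\Gamma:=\sum_j\|K^{(j)}\Psi\|^2=\sum_{x,y,y'}\langle K_{xy}\Psi|J_{yy'}|K_{xy'}\Psi\rangle .$$

We bound $\Gamma$ in two ways. Put $\alpha=d-1+Nw$ and $\beta=2w$. First, $\sum\|K_{xy}\Psi\|^2\le N\nu$, so (A2) gives $\Gamma\le N\alpha\nu$.

Second, operators of different receivers commute, so
$$K_{xy}^\dagger K_{xy'}=K_{xy'}K_{xy}^\dagger+\sum_iK_{i,xy}^\dagger K_{i,xy'}-\sum_iK_{i,xy'}K_{i,xy}^\dagger. \tag{B3}$$
Taking $y=y'$ shows that $\sum\|K_{xy}^\dagger\Psi\|^2\le(N-1)\nu+\tilde\nu$. Now insert (B3) into $\Gamma$. Apply (A1) to the first and third terms, and (A2) to the second. This yields
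$$\Gamma\le w\big[(N-1)\nu+\tilde\nu\big]+(d-1+w)\nu+w\tilde\nu=\alpha\nu+\beta\tilde\nu. \tag{B4}$$

Since $z_t=\nu+t\tilde\nu$, the two bounds imply
$$z_t\le m\min\big\{N\alpha,\ \max\{\alpha,\beta/t\}\big\}.$$
Split the integral at $t=\beta/(N\alpha)$ and $t=\beta/\alpha$ to get
$$\int_0^1z_t\,dt\le m(\beta+\beta\ln N+\alpha)\le m(d+3Nw).$$
Equation (B2) now gives (3). ∎

At $t=1$ the maximizers satisfy $K_{i,xy}^\dagger=K_{i,yx}$. Hence $\nu=\tilde\nu=z_1/2$, and (B4) gives the sharper bound
$$2z_1\le m\big(d-1+(N+2)w\big). \tag{B5}$$

**Appendix C: Proof of Lemma 1**—Discard all receivers after the first $k$. We construct one ensemble of inputs, bound the receivers' total Fisher information from above, and bound each receiver's share from below.

*Step 1: the ensemble.* Fix an odd, smooth, compactly supported function $\varphi$ with $|\varphi|\le1$, $|\varphi'|\le1$, and $\varphi(x)=x/5$ on $[-4,4]$. As a function of Hermitian matrices, $\varphi$ has bounded derivatives of all orders. It is also 1-Lipschitz in Hilbert–Schmidt norm, because its derivative multiplies matrix entries by divided differences of $\varphi$.

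Let $\theta\in\mathbb R^{d^2}$ be standard Gaussian, and let $G$ be an independent $d\times r$ Gaussian matrix as in Appendix A. Define
$$H(\theta)=d^{-1/2}\sum_a\theta_aX_a,\qquad A=\mathbb 1+\tfrac12\varphi(H),$$
$$W=A^{1/2}GG^\dagger A^{1/2},\qquad\rho=W/\operatorname{Tr}W.$$
Then $\frac12\le A\le\frac32$, and $\rho$ has rank $r$.

Give Alice $m$ copies of $\rho$, where $m$ is Poisson with mean $\mu=\kappa\operatorname{Tr}W$ and $\kappa=8n/(rd)$. If $m\ge n$, she runs the protocol on $n$ of them. Otherwise she runs it on a fixed input. By (A5), her state conditioned on $\theta$ is
$$\sigma(\theta)=\det(\mathbb 1+\kappa A)^{-r}\bigoplus_{m\ge0}\frac{\kappa^m}{m!}Z_m\,q^{\otimes m},\qquad q:=(A^{-1}+\kappa)^{-1}. \tag{C1}$$
Write $\sigma=\bigoplus_\lambda p_\lambda T_\lambda$, where $T_\lambda\propto\Pi_\lambda q^{\otimes|\lambda|}$ has unit trace.

Let $\omega_i(\theta)$ be the state of receiver $i$. Since $\kappa\|q\|<1$ uniformly in $\theta$, the series (C1) can be differentiated term by term. The support of $\sigma(\theta)$ does not depend on $\theta$, and so neither does that of $\omega_i(\theta)$. Because $A$ stays in a compact set, $\omega_i(\theta)$ has bounded derivatives and is uniformly positive on its support. Define
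$$\mathcal F_i:=\mathbb E_\theta\sum_aF_{\omega_i}(\partial_a\omega_i).$$

*Step 2: the total information.* We have $\partial_aq=q^{1/2}Y_aq^{1/2}$, where
$$Y_a=q^{1/2}A^{-1}(\partial_aA)A^{-1}q^{1/2}.$$
The matrices $q$ and $A$ commute and $q\le A$, so $\|A^{-2}q\|\le2$. Thus the linear map $X_a\mapsto Y_a$ has operator norm at most $d^{-1/2}$ on Hilbert–Schmidt space. For every nonnegative quadratic form $\Phi$, it follows that
$$\sum_a\Phi(Y_a)\le\frac1d\sum_a\Phi(X_a). \tag{C2}$$

Differentiating (C1) gives
$$\partial_a\sigma+\gamma_a\sigma=\bigoplus_\lambda p_\lambda\,T_\lambda^{1/2}J(Y_a)T_\lambda^{1/2},$$
where $\gamma_a=r\,\partial_a\ln\det(\mathbb 1+\kappa A)$. Since $\operatorname{Tr}\partial_a\omega_i=0$,
$$F_{\omega_i}(\partial_a\omega_i+\gamma_a\omega_i)=F_{\omega_i}(\partial_a\omega_i)+\gamma_a^2\ge F_{\omega_i}(\partial_a\omega_i).$$
Apply joint convexity over $\lambda$, then (C2), then Theorem 1. The result is
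$$\sum_{i\le k}\mathcal F_i\le2\,\mathbb Em+\frac{6k}{d}\,\mathbb E[m\,w(\lambda)].$$

Here $\mathbb Em\le12n$ and $\mathbb Em^2=\mathbb E(\mu^2+\mu)\le Cn^2$. Since $r\le d$, we also have $\mathbb E\|W\|^2\le Cd^2$. Therefore
$$\mathbb E\big[m^2\|\rho\|\big]=\kappa\,\mathbb E\big[(\mu+1)\|W\|\big]\le Cn^2/r.$$
Applying (A4) conditionally on $\rho$ and $m$ gives $\mathbb E[mw]\le C(n^{3/2}+n^2/r)$. Hence
$$\sum_{i\le k}\mathcal F_i\le C(n+kb). \tag{C3}$$

It remains to show that $\mathcal F_i\ge cs_i$. Fix a receiver and drop its index. The hypothesis of the lemma gives
$$\epsilon^2d^2\ge\epsilon^2rd\ge c_0^{-1}\ln(1/\delta). \tag{C4}$$
In particular, choosing $c_0$ small makes $d$ and $\epsilon d$ larger than any prescribed constant.

*Step 3: from Fisher information to mutual information.* Let $\theta'$ and $\theta''$ be independent standard Gaussian vectors. Define
$$\omega^t(x)=\mathbb E_{\theta''}\,\omega\big(e^{-t}x+\sqrt{1-e^{-2t}}\,\theta''\big),\qquad\chi(t)=\mathbb E_{\theta'}D\big(\omega^t(\theta')\,\|\,\bar\omega\big),$$
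where $\bar\omega=\mathbb E\,\omega(\theta)$ and $D$ is the relative entropy. The function $\omega^t$ solves the Ornstein–Uhlenbeck equation $\partial_t\omega^t=\sum_a(\partial_a^2-x_a\partial_a)\omega^t$. Gaussian integration by parts gives
$$-\chi'(t)=\mathbb E\sum_a\operatorname{Tr}\big[\partial_a\omega^t\,\partial_a\ln\omega^t\big]=\mathbb E\sum_aF_{\omega^t}(\partial_a\omega^t)\le e^{-2t}\mathcal F.$$
The inequality uses $\partial_a\omega^t=e^{-t}(\partial_a\omega)^t$ and joint convexity. As $\chi(\infty)=0$, we get $\chi(t)\le e^{-2t}\mathcal F/2$.

Now put $\tau=1000\epsilon$ and $\theta=\tau\theta'+\sqrt{1-\tau^2}\,\theta''$. Taking $e^{-t}=\tau$ gives
$$I(\theta':B)\le\tau^2\mathcal F/2. \tag{C5}$$

*Step 4: a successful receiver learns about $\theta'$.* Consider the following test on $(\theta',B)$. Run the receiver's estimator for $O=\varphi(H(\theta'))$, and accept if $\hat o\ge3\epsilon$.

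First fix any $A$ and $O$, and set $f=\operatorname{Tr}OA/\operatorname{Tr}A$. Each of $\operatorname{Tr}OW$ and $\operatorname{Tr}W$ is a linear combination of $rd$ independent unit exponentials, with coefficients of modulus at most $3/2$. By Bernstein's inequality, both lie within $\epsilon rd/8$ of their means, except with probability $4e^{-c\epsilon^2rd}$.

On this event, $\operatorname{Tr}W\ge rd/4$ and $|\operatorname{Tr}O\rho-f|\le\epsilon$. Also $\mu\ge2n$, so $m<n$ has probability at most $e^{-n/4}$. By (C4) and (2), each of these two exceptional probabilities is at most $\delta/100$ when $c_0$ and $\epsilon_0$ are small enough. With (1), we obtain
$$\Pr\big[\,|\hat o-f|>2\epsilon\ \big|\ A,O\,\big]\le1.02\,\delta. \tag{C6}$$

The product of the marginals of $(\theta',B)$ is obtained by drawing $\theta'$ independently of $\theta$. For fixed $A$, the quantity $f$ is an odd function of $\theta'$, with Lipschitz constant at most $\|A\|_2/(\sqrt d\operatorname{Tr}A)\le3/d$. Gaussian concentration and (C4) give
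$$\Pr[f\ge\epsilon]\le e^{-\epsilon^2d^2/18}\le\delta/100.$$
By (C6), the test accepts the product state with probability at most $1.1\delta$.

For the true joint state, write $H'=H(\theta')$ and $H''=H(\theta'')$. For large $d$, the following hold together with probability at least $0.99$:
$$\|H\|,\|H'\|\le4,\qquad\operatorname{Tr}H'^2\ge d/2,\qquad|\operatorname{Tr}H'|,\ |\operatorname{Tr}H'H''|\le20.$$
Indeed, the norms concentrate at $2$, and $\operatorname{Tr}H'^2/d$ concentrates at $1$. The last two traces have mean zero and variance one. On this event $A=\mathbb 1+H/10$ and $O=H'/5$, so
$$\operatorname{Tr}OA\ge\frac{\tau d}{100}-5=10\epsilon d-5\ge7.5\,\epsilon d.$$
Since $\operatorname{Tr}A\le3d/2$, this gives $f\ge5\epsilon$. By (C6), the test accepts with probability at least $0.6$.

Data processing for relative entropy now yields, for $\delta\le1/3$,
$$I(\theta':B)\ge0.6\ln\frac{0.6}{1.1\delta}+0.4\ln\frac{0.4}{1-1.1\delta}\ge c\ln\frac1\delta .$$
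Comparing with (C5) gives $\mathcal F\ge cs$. Summing over the first $k$ receivers and using (C3) proves (4). ∎

**Appendix D: Proof of Lemma 2**—Given $n$ copies, set $h=\min\{r,\lceil e^2\sqrt n\,\rceil\}$. Alice proceeds as follows.

1. She measures $\{\Pi_\lambda\}$. Let $\bar\lambda$ consist of the first $h$ rows of $\lambda$, and put $j=n-|\bar\lambda|$.
2. By the branching rule, the restriction of $P_\lambda$ to $\mathfrak S_{n-j}$ contains $P_{\bar\lambda}$. She resets the factor $P_\lambda$ to a vector in this subrepresentation. The first $n-j$ copies are then supported on $\Pi_{\bar\lambda}$.
3. She measures those copies with the POVM $Z_{n-j}^{-1}(GG^\dagger)^{\otimes(n-j)}\,dG$, where $dG$ is the standard Gaussian measure on $d\times h$ matrices. This is a POVM on the support of $Z_{n-j}$, which contains the range of $\Pi_{\bar\lambda}$.
4. She announces $\hat\rho=(GG^\dagger-h\mathbb 1)/n$. A receiver with observable $O$ outputs $\operatorname{Tr}O\hat\rho$.

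Let $\xi=n\operatorname{Tr}O(\hat\rho-\rho)$. For $|t|\le1/2$, put $L=(\mathbb 1-tO)^{-1}\ge e^{-|t|}\mathbb 1$. By (A5),
$$\mathbb E\big[e^{t\operatorname{Tr}OGG^\dagger}\,\big|\,\lambda\big]=(\det L)^h\big\langle L^{\otimes(n-j)}\otimes\mathbb 1\big\rangle_\lambda\le e^{|t|j}(\det L)^h\big\langle L^{\otimes n}\big\rangle_\lambda ,$$
where the brackets denote expectation in the state after step 2.

The operator $L^{\otimes n}$ acts only on the factors $V_\lambda$, so the reset does not affect its expectation. Hence $\langle L^{\otimes n}\rangle_\lambda$ averages over $\lambda$ to $(\operatorname{Tr}\rho L)^n$. For $|x|\le1/2$ we have $-\ln(1-x)\le x+x^2$ and $(1-x)^{-1}\le1+x+2x^2$. It follows that
$$\mathbb E\,e^{t\xi-|t|j}\le e^{t^2(hd+2n)}.$$
Choosing $t=\pm n\epsilon/[4(hd+2n)]$ gives
$$\Pr\big[\,|\xi|>j+n\epsilon/2\,\big]\le2\exp\Big(-\frac{n^2\epsilon^2}{16(hd+2n)}\Big). \tag{D1}$$

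If $h=r$, then $j=0$. Otherwise (A3) gives $\mathbb Ej\le ne^{-2h}\le1$. By Greene's theorem, changing one letter of the random word changes $j$ by at most one. For $n\epsilon\ge4$, the bounded differences inequality therefore gives
$$\Pr[\,j>n\epsilon/2\,]\le e^{-n\epsilon^2/8}. \tag{D2}$$

If $n\ge C\,S(s)$ with $C$ large, then $n$ and $n^2/(hd+2n)$ both exceed any prescribed constant multiple of $s$. So (D1) and (D2) imply (1) for every receiver with demand at most $s$, even with $\epsilon$ and $\delta$ halved. This slack lets Alice round her announcement to a finite set. ∎

**Appendix E: Proof of Theorem 3**—The Cramér–Rao bound for diagonal qubit states gives $v_i\ge1/n$. This proves (6) when $n>d^2$, so assume $n\le d^2$.

Define $\omega_i$ and $D_i$ as in Theorem 1, now with $T=(\mathbb 1/d)^{\otimes n}$. This state is a mixture of states proportional to the $\Pi_\lambda$. Joint convexity, (B5), and (A4) give
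$$2\sum_{i,a}Q_{1,\omega_i}\big(D_i(X_a)\big)\le n\big(d-1+CN\sqrt n\big). \tag{E1}$$

Let $O$ be traceless, with $\|O\|=1$ and $\operatorname{Tr}O^2=d':=2\lfloor d/2\rfloor$. Let $M$ be the first-moment operator of receiver $i$'s measurement for $O$. Differentiating the unbiasedness condition along $\rho=(\mathbb 1+tO)/d$ at $t=0$ gives $\operatorname{Tr}[M D_i(O)]=d'/d$. The second-moment operator dominates $M^2$, so $\operatorname{Tr}\omega_iM^2\le v_i$. By Cauchy–Schwarz,
$$(d'/d)^2\le2v_i\,Q_{1,\omega_i}\big(D_i(O)\big).$$

Average this over the unitary conjugates of $O$. Conjugation acts irreducibly on the $(d^2-1)$-dimensional space of traceless Hermitian matrices, so
$$\frac1{v_i}\le\frac{d^2}{d'(d^2-1)}\cdot2\sum_aQ_{1,\omega_i}\big(D_i(X_a)\big).$$
Summing over $i$, and using (E1) and $d'\ge d-1$, proves (6). ∎
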